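\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,mathtools,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\regOps}{\mathscr{L}^r}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\argument}{\,\cdot\,}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\;\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
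\newtheorem*{theorem_no_number}{Theorem}

\begin{document}

\title{On the Scope of the Range Characterization of Kernel Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerlach and Gl\"uck characterized the positive integral operators from $L^p$ to $L^q$, $p<\infty$, as those that map positive functions to lower semi-continuous ones for some second countable topology. We determine all bounded operators with this mapping property, positive or not, for all $p,q\in[1,\infty]$. The proof rests on our second result, a complete list of the pairs of order complete Banach lattices on which kernel operators are characterized by the corresponding countability condition on the range. In particular, for the target spaces considered by Gerlach and Gl\"uck, the order complete domain need not have order continuous norm.
\end{abstract}

\maketitle

\section{Introduction}

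The problem of recognizing which operators between function spaces have an integral kernel goes back to von Neumann. Bukhvalov \cite{bukhvalov} solved it by a continuity condition, while Schachermayer \cite{schachermayer} and Schep \cite{schep} gave criteria in terms of equimeasurable sets. On abstract Banach lattices the place of integral operators is taken by the \emph{kernel operators}, the members of the band generated by the operators of finite rank; see \cite[IV \S 9]{schaefer} and \cite{grobler}.

Gerlach and Gl\"uck found a criterion that only involves the image of the positive cone. Let $E$ be a Banach lattice with order continuous norm and a quasi-interior point, and let $F$ be an order complete Banach lattice with a strictly positive order continuous functional. By \cite[Thm~3.6]{gg}, a positive operator $T\colon E\to F$ is a kernel operator if and only if there is a countable set $H\subseteq F_+$ with
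\begin{equation}
\label{eq:gg}
Tx=\sup\big([0,Tx]\cap\R_+H\big)\qquad\text{for all }x\in E_+.
\end{equation}
For positive operators $L^p\to L^q$ with $p<\infty$, this says that all functions $Tf$, $f\ge0$, have lower semi-continuous representatives for one second countable topology \cite[Thm~4.1]{gg}. Their proofs use the positivity of $T$, the order continuity of the norm of $E$ and the functional on $F$. We know of no later work that dispenses with any of these assumptions.

\subsection*{Contribution of this article}

We determine how far both theorems extend. On $L^p$-spaces we remove positivity and include the endpoint $p=\infty$. The following is Theorem~\ref{thm:lp}; the operator in it need not be regular.

\begin{theorem_no_number}
Let $(\Omega_1,\Sigma_1,\mu_1)$ and $(\Omega_2,\Sigma_2,\mu_2)$ be $\sigma$-finite, let $p,q\in[1,\infty]$ and $1/p+1/p'=1$. For a bounded linear operator $T\colon L^p(\mu_1)\to L^q(\mu_2)$ the following are equivalent:
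\begin{enumerate}[\upshape (i)]
\item If $p<\infty$: $T$ is an integral operator whose kernel satisfies $k^-(\argument,y)\in L^{p'}(\mu_1)$ for almost all $y\in\Omega_2$.

\noindent If $p=\infty$: there is a strongly measurable map $\kappa\colon\Omega_2\to L^\infty(\mu_1)'$ such that $Tf=\applied{\kappa(\argument)}{f}$ for all $f$.
\item For some second countable topology on $\Omega_2$ that consists of measurable sets, every $Tf$ with $f\ge0$ has a lower semi-continuous representative with values in $(-\infty,\infty]$.
\end{enumerate}
\end{theorem_no_number}

For $T\ge0$ and $p<\infty$ the condition on $k^-$ is void and we recover \cite[Thm~4.1]{gg}. If the topology may depend on an order interval, one obtains a characterization of all integral operators (Theorem~\ref{thm:all-integral}).

To state the abstract result, we call a set $M\subseteq F$ \emph{countably based} if there is a countable set $H\subseteq F$, a \emph{base} for $M$, such that
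\[ z=\sup\{h\in H: h\le z\}\qquad\text{for all }z\in M. \]
An operator $T\colon E\to F$ satisfies the \emph{range condition} if $T[0,x]$ is countably based for every $x\in E_+$. If $T$ is positive and $E_+$ has a quasi-interior point, this is equivalent to \eqref{eq:gg}; see Lemma~\ref{lem:range-condition}. In Theorem~\ref{thm:main} we prove the following.

\begin{theorem_no_number}
Let $E$ be a countably order complete and $F$ an order complete Banach lattice. The kernel operators from $E$ to $F$ are precisely the regular operators that satisfy the range condition if and only if at least one of the following holds:
\begin{enumerate}[\upshape (1)]
\item The order intervals of $E$ are norm separable.
\item $F$ has the countable sup property and $E$ has order continuous norm.
\item $F$ has the countable sup property and every positive order continuous operator $C[0,1]\to F$ is zero.
\end{enumerate}
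If none of them holds, the characterization already fails for a positive operator.
\end{theorem_no_number}

The assumption on $F$ in \cite{gg} by itself implies (3). So $E$ may then be $\ell^\infty$, $L^\infty$ or any other Banach function space, and $T$ need not be order continuous. By (1), no condition on the order complete space $F$ is needed if $E$ is separable with order continuous norm. Case (3) is the hardest one. The Baire category argument of \cite{gg}, which we reuse for (1) and (2), yields norm--order continuity of $T$, and this property is automatic when $E$ has an order unit. Instead, we use an operator that violates the characterization to construct a non-zero order continuous operator on $C[0,1]$.

Most of our results need no completeness assumption on $E$. We find all pairs $(E,F)$ for which the range condition is necessary (Theorem~\ref{thm:necessity}). We also find all $E$ for which it is sufficient regardless of $F$, and all $F$ for which it is sufficient regardless of $E$ (Corollary~\ref{cor:marginals}). The pairs for which we do not decide sufficiency are described at the end of Section~\ref{sec:sufficiency}.

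\section{Notation and terminology}
\label{sec:notation}

Our references for Banach lattices are \cite{ab,mn,schaefer}. All spaces are real and non-zero, and finite sets count as countable. Up to the end of Section~\ref{sec:sufficiency}, $E$ is a Banach lattice and $F$ is an order complete Banach lattice.

\subsection*{Banach lattices}

A subset of $E$ is \emph{weakly precompact} if each sequence in it has a weak Cauchy subsequence. If the norm of $E$ is order continuous, then order intervals are weakly compact. If $E$ is countably order complete and its norm is not order continuous, then $E$ has a closed sublattice isomorphic to $\ell^\infty$; see \cite[Sec~2.4]{mn} for both facts. In the latter case some order interval is neither separable nor weakly precompact.

The space $E$ has the \emph{countable interpolation property} if for any two sequences with $a_n\le b_m$ for all $n,m$ there is $z\in E$ with $a_n\le z\le b_n$ for all $n$. This follows from countable order completeness and passes to ideals.

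The space $F$ has the \emph{countable sup property} if every set with a supremum has a countable subset with the same supremum. Equivalently, every order bounded disjoint family in $F_+\setminus\{0\}$ is countable \cite[Thm~29.3]{lz}. We call $F$ \emph{$(\omega,2)$-distributive} if its Boolean algebra of band projections is so. This means that for all band projections $Q\neq0$ and $Q_1,Q_2,\dots$ there is a band projection $0\ne Q_0\le Q$ such that, for each $n$, either $Q_0\le Q_n$ or $Q_0Q_n=0$. Atomic spaces have this property.

Suppose that $F$ carries a strictly positive order continuous functional. Then $F$ has the countable sup property. Moreover, every positive order continuous operator $C[0,1]\to F$ is zero, because $C[0,1]$ has no non-zero order continuous functional.

\subsection*{Principal ideals}

Whenever $0<x\in E$ and $0<u\in F$ are given, we endow the principal ideals with their gauge norms and identify
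\[ E_x=C(K),\qquad F_u=C(S), \]
where $K$ and $S$ are compact Hausdorff spaces and $x$ and $u$ become the constant function $\one$. The space $S$ is extremally disconnected. We often use the following observation and its analogue for infima: if $z=\sup M$ in $C(S)$ and $z>r\in\R$ on a non-empty open set $B$, then some member of $M$ exceeds $r$ on a non-empty clopen subset of $B$. Otherwise, lowering $z$ to $r$ on a non-empty clopen subset of $B$ would give a smaller upper bound.

Measures on $K$ are finite Radon measures, and $M(K)=C(K)'$. If $T\colon E\to F$ is regular and $\abs{T}x\le u$, the \emph{representing measures} $\mu_s\in M(K)$, $s\in S$, of $T$ are defined by $\applied{\mu_s}{y}=(Ty)(s)$ for $y\in E_x$.

\subsection*{Kernel operators}

The regular operators form an order complete vector lattice $\regOps(E,F)$. The \emph{kernel operators} are the elements of the band generated by the operators $\phi\otimes v\colon y\mapsto\applied{\phi}{y}v$ with $\phi\in E'$ and $v\in F$. We call the elements of the complementary band \emph{singular}. Each regular operator $T$ is thus the sum of a kernel operator and a singular operator $P$, its \emph{singular part}. If $T\ge0$, then $0\le P\le T$.

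\section{Kernel Operators and Singular Operators}

We first describe how the two types of operators act on an order interval.

\begin{lemma}
\label{lem:approx}
Let $T\colon E\to F$ be a positive kernel operator and let $x,u>0$ with $Tx\le u$. For $\phi\in E'_+$ put $T_\phi\coloneqq T\wedge(\phi\otimes u)$. Then $T_\phi y\uparrow Ty$ for all $y\in[0,x]$, and each set $T_\phi[0,x]$ is relatively weakly compact in $F_u$.
\end{lemma}

\begin{proof}
The operators $T\wedge(\phi\otimes v)$ with $\phi\in E'_+$ and $v\in F_+$ increase to $T$. Since $v\le nu+(v-nu)^+$, we have
\[ \big(T\wedge(\phi\otimes v)\big)x\le T_{n\phi}x+u\wedge\big(\applied{\phi}{x}(v-nu)^+\big)\le T_{n\phi}x+\tfrac1n v \]
for all $n\in\N$; the last inequality can be checked pointwise in $F_{u+v}$. Hence $T_\phi x\uparrow Tx$, and the first assertion follows from $0\le(T-T_\phi)y\le(T-T_\phi)x$. As $\abs{T_\phi y}\le\applied{\phi}{\abs y}u$, the operator $T_\phi\colon C(K)\to C(S)$ factors through $L^2(K,\phi|_{E_x})$ and is therefore weakly compact.
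\end{proof}

\begin{lemma}
\label{lem:singular}
Let $P\in\regOps(E,F)$ be singular, let $x,u>0$ with $\abs{P}x\le u$, and let $\pi_s$ be the representing measures of $P$.
\begin{enumerate}[\upshape (a)]
\item For every $\lambda\in M(K)_+$ the set $\{s:\pi_s\perp\lambda\}$ is dense in $S$. Hence, given countably many non-empty open sets $B_n\subseteq S$, there are $s_n\in B_n$ such that the measures $\pi_{s_n}$ are pairwise singular.
\item Let $Px\ge3\delta>0$ on a non-empty clopen set $B\subseteq S$. Then there is a sequence $(y_n)$ in $[0,x]$ such that for each $N\subseteq\N$ some $s\in B$ satisfies
\[ (Py_n)(s)>2\delta\quad\text{for }n\in N,\qquad (Py_n)(s)<\delta\quad\text{for }n\notin N. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The representing measures of $\abs P$ dominate the measures $\abs{\pi_s}$, so we may assume $P\ge0$. For $\lambda\in M(K)_+$ let
\[ w(\lambda)\coloneqq\big(P|_{E_x}\wedge(\lambda\otimes u)\big)x=\inf\{Py+\applied{\lambda}{x-y}u: y\in[0,x]\}. \]
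The map $w$ is increasing and subadditive, and $w(\lambda)\le\norm\lambda u$. Since $P$ is singular, $w$ vanishes on the cone $\Phi\coloneqq\{\phi|_{E_x}:\phi\in E'_+\}$.

Write $\lambda=\lambda_1+\lambda_2$ with $\lambda_1\in\Phi^{\perp\perp}$ and $\lambda_2\in\Phi^\perp$. The norm of $M(K)$ is order continuous, so $\inf_{\phi\in\Phi}\norm{(\lambda_1-\phi)^+}=0$, which gives $w(\lambda_1)=0$. For every $\psi\in F'_+$ we have
\[ \applied{\psi}{w(\lambda_2)}\le\big\langle (P'\psi)|_{E_x}\wedge\applied{\psi}{u}\lambda_2,\,x\big\rangle=0, \]
so $w(\lambda_2)=0$. Thus $w(\lambda)=0$. Consequently, for each $n$ the open set
\[ \big\{s\in S:\applied{\pi_s}{y}+\applied{\lambda}{x-y}<1/n\text{ for some }y\in[0,x]\big\} \]
is dense. The intersection of these sets is dense by Baire's theorem, and its points satisfy $\pi_s\wedge\lambda=0$. The second assertion follows by recursion.

(b) We construct the vectors $y_n$ together with non-empty clopen sets $B_t$, indexed by finite $0$-$1$-sequences, starting from $B_\emptyset\coloneqq B$. Given $B_t$ for all $t\in\{0,1\}^{n-1}$, choose $s_{t0},s_{t1}\in B_t$ such that the $2^n$ corresponding measures are pairwise singular. Up to arbitrarily small errors these measures are concentrated on disjoint compact sets. So Urysohn's lemma gives $y_n\in[0,x]$ with $(Py_n)(s_{t0})<\delta$ and $(Py_n)(s_{t1})>2\delta$ for all $t$. These inequalities persist on clopen neighbourhoods $B_{t0},B_{t1}\subseteq B_t$ of the two points. Given $N$, take $s$ in the intersection of the compact sets $B_t$ along the branch $\one_N$.
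\end{proof}

These lemmas give a substitute for the equimeasurability criteria of \cite{schachermayer,schep} that holds for all $E$ and $F$. Call $M\subseteq F$ \emph{thin} if there is $u_0>0$ such that for every $u\ge u_0$ we have $M\subseteq F_u=C(S)$ and the following holds: for each $\eps>0$ and each non-empty clopen $B\subseteq S$ there are a non-empty clopen set $B'\subseteq B$ and a weakly compact set $W\subseteq C(S)$ such that every element of $M$ differs on $B'$ by at most $\eps$ from some element of $W$. Subsets, scalar multiples and finite sums of thin sets are thin. So is the closure of a thin subset of a principal ideal with respect to the gauge norm.

\begin{proposition}
\label{prop:thin}
An operator $T\in\regOps(E,F)$ is a kernel operator if and only if $T[0,x]$ is thin for every $x\in E_+$.
\end{proposition}

\begin{proof}
For necessity we may assume $T\ge0$. Let $u\ge Tx$, $\eps$ and $B$ be given. By Lemma~\ref{lem:approx} there is $\phi$ such that $(T-T_\phi)x<\eps$ on a non-empty clopen set $B'\subseteq B$. Take for $W$ the weak closure of $T_\phi[0,x]$.

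Conversely, suppose that all sets $T[0,x]$ are thin and that the singular part $P$ of $T$ is non-zero. After a change of sign, $(Px)^+\neq0$ for some $x>0$. By the first part, $P[0,x]\subseteq T[0,x]-(T-P)[0,x]$ is thin. So for a sufficiently large $u\ge\abs Px$ there are $\delta>0$, a non-empty clopen set $B\subseteq S$ on which $Px\ge3\delta$, and a weakly compact set $W$ that approximates $P[0,x]$ on $B$ up to $\delta/3$.

Take $(y_n)$ from Lemma~\ref{lem:singular}(b) and $w_n\in W$ with $\abs{Py_n-w_n}\le\delta/3$ on $B$. A subsequence $(w_{n_k})$ converges weakly, hence pointwise. But it diverges at the point $s$ that belongs to $N=\{n_2,n_4,\dots\}$.
\end{proof}

\section{The Range of Kernel Operators}

We begin with some elementary properties of the range condition.

\begin{lemma}
\label{lem:range-condition}
\begin{enumerate}[\upshape (a)]
\item A subset of $F_u$ that is separable for the gauge norm is countably based.
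\item The regular operators that satisfy the range condition form a vector sublattice of $\regOps(E,F)$.
\item If $E_+$ has a quasi-interior point, then a positive operator satisfies the range condition if and only if \eqref{eq:gg} holds for some countable $H\subseteq F_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D$ is a countable dense subset, then $\{d-u/n:d\in D,\ n\in\N\}$ is a base.

(b) Sums, translates and positive multiples of countably based sets are countably based, and $-T[0,x]=T[0,x]-Tx$. So the operators in question form a vector space. Since $T^+y=\sup T[0,y]$ for $y\ge0$, a base for $T[0,x]$ is also a base for $T^+[0,x]$.

(c) If \eqref{eq:gg} holds, then $\Q_+H$ is a base for $TE_+$. Conversely, let $e$ be quasi-interior and let $H$ be a base for $T[0,e]$. Taking positive parts, we may assume $H\subseteq F_+$. Then \eqref{eq:gg} follows because $T(x\wedge ne)\uparrow Tx$ for all $x\in E_+$.
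\end{proof}

The next theorem settles for which spaces the range condition is necessary. We use Rosenthal's theorem that weakly compact subsets of $C(S)$ are norm separable whenever every disjoint family of non-empty open subsets of the compact space $S$ is countable \cite[Thm~4.5]{rosenthal70}.

\begin{theorem}
\label{thm:necessity}
The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item Every kernel operator $E\to F$ satisfies the range condition.
\item Every positive kernel operator $E\to F$ satisfies the range condition.
\item The order intervals of $E$ are separable or $F$ has the countable sup property.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:range-condition}(b), assertions (i) and (ii) are equivalent.

(iii) $\Rightarrow$ (ii): Let $T$, $x$, $u$ and $T_\phi$ be as in Lemma~\ref{lem:approx}. Assume first that $[0,x]$ has a countable dense subset $D$, and put
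\[ h_{d,n}\coloneqq\inf\{Tz: z\in[0,x],\ \norm{z-d}\le1/n\}\qquad(d\in D,\ n\in\N). \]
If $y\in[0,x]$ and $\norm{y-d}\le1/n$, then
\[ T_\phi y-\tfrac2n\norm\phi u\le h_{d,n}\le Ty\qquad\text{for all }\phi\in E'_+. \]
Since $T_\phi y\uparrow Ty$, the vectors $h_{d,n}$ form a base for $T[0,x]$.

Now assume that $F$ has the countable sup property. Then there is an increasing sequence $(\phi_n)$ with $T_{\phi_n}x\uparrow Tx$, and hence $T_{\phi_n}y\uparrow Ty$ for all $y\in[0,x]$. By Lemma~\ref{lem:approx} and Rosenthal's theorem, each $T_{\phi_n}[0,x]$ is separable in $F_u$ and so has a countable base. The union of these bases is a base for $T[0,x]$.

(i) $\Rightarrow$ (iii): Suppose that $[0,x]$ is not separable and that $(u_\alpha)_{\alpha<\omega_1}$ is a disjoint family of non-zero vectors in $[0,u]$. By transfinite recursion and the Hahn--Banach theorem, choose $y_\alpha\in[0,x]$ and $\phi_\alpha\in E'$ of norm one with
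\[ \applied{\phi_\alpha}{y_\alpha}>0,\qquad\applied{\phi_\alpha}{y_\beta}=0\quad\text{for }\beta<\alpha. \]
The finite partial sums of $\sum_\alpha\phi_\alpha^\pm\otimes u_\alpha$ are bounded by $\norm yu$ at each $y\ge0$, so they increase to kernel operators $T_\pm$. Let $T\coloneqq T_+-T_-$. If $Q_\alpha$ is the projection onto the band generated by $u_\alpha$, then $Q_\alpha Ty=\applied{\phi_\alpha}{y}u_\alpha$.

Suppose that $H$ is a base for $T[0,x]$. For each $\beta$ there is $h_\beta\in H$ with $h_\beta\le Ty_\beta$ and $Q_\beta h_\beta\not\le0$. For $\alpha>\beta$ we have $Q_\alpha h_\beta\le Q_\alpha Ty_\beta=0$, so $h_\alpha\ne h_\beta$. This contradicts the countability of $H$.
\end{proof}

\section{Sufficiency of the Range Condition}
\label{sec:sufficiency}

We prepare the converse implication by three lemmas, in which $K$ is a compact Hausdorff space such that $C(K)$ has the countable interpolation property. By a theorem of Seever \cite[Thm~1.1]{seever}, $K$ is then an $F$-space. This means that every bounded continuous function on an open $F_\sigma$-subset extends continuously to $K$ \cite[Thm~14.25]{gj}. In particular, disjoint open $F_\sigma$-sets have disjoint closures.

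The first two lemmas adapt the gliding hump arguments with almost disjoint families that are familiar from the study of the Grothendieck property. A related link between that property and the absence of strongly countably determined measures is discussed in \cite{kp}.

\begin{lemma}
\label{lem:boundary}
Let $(D_n)$ be a disjoint sequence of open $F_\sigma$-sets in $K$, let $\lambda\in M(K)_+$ and let $I_1,I_2,\dots\subseteq\N$ be infinite. Then there is $N\subseteq\N$ such that all sets $N\cap I_j$ are infinite and the closed set
\[ Z_N\coloneqq\bigcap_{m\in\N}\overline{\bigcup\{D_n:n\in N,\ n\ge m\}} \]
is $\lambda$-null. The family $(D_n)_{n\in N}$ is locally finite on $K\setminus Z_N$.
\end{lemma}

\begin{proof}
Choose disjoint finite sets $G_m\subseteq\N$ such that $G_m$ meets each of $I_1,\dots,I_m$. Let $M$ run through an uncountable family of infinite subsets of $\N$ with pairwise finite intersections, and put $N(M)\coloneqq\bigcup_{m\in M}G_m$. Since $K$ is an $F$-space, the sets $Z_{N(M)}$ are pairwise disjoint. So one of them is $\lambda$-null. The last assertion is immediate from the definition of $Z_N$.
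\end{proof}

\begin{lemma}
\label{lem:tight}
Let $\eps>0$ and let $\cM_1,\cM_2,\dots$ be non-empty sets of probability measures on $K$. Assume that for each $f\in[0,\one]\subseteq C(K)$ there is $j$ such that $\abs{\applied{\rho-\rho'}{f}}\le\eps$ for all $\rho,\rho'\in\cM_j$. Then for each open set $W\subseteq K$ there are an index $j$ and a compact set $L\subseteq W$ such that
\[ \rho(W\setminus L)\le3\eps\qquad\text{for all }\rho\in\cM_j. \]
\end{lemma}

\begin{proof}
Suppose that this fails for $W$, and partition $\N$ into infinite sets $I_j$. Recursively we find measures $\rho_n$, with $\rho_n\in\cM_j$ for $n\in I_j$, and functions $f_n\in[0,\one]$ with pairwise disjoint supports in $W$ such that $\applied{\rho_n}{f_n}>3\eps$. Let $N$ be given by Lemma~\ref{lem:boundary} for $D_n=\{f_n>0\}$ and $\lambda=\sum_n2^{-n}\rho_n$.

Identify the subsets $M\subseteq N$ with the points of $\{0,1\}^N$. The functions
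\[ \nu_n(M)\coloneqq\sum_{m\in M}\applied{\rho_n}{f_m} \]
are continuous on this compact space. Fix $n_j\in I_j$ for each $j$. The open set
\[ O_j\coloneqq\big\{M\subseteq N:\abs{\nu_n(M)-\nu_{n_j}(M)}>\eps\text{ for some }n\in I_j\big\} \]
is dense. Indeed, $\applied{\rho_{n_j}}{f_n}<\eps$ for all large $n\in N\cap I_j$. For such $n$ the values of $\nu_n-\nu_{n_j}$ at $M\cup\{n\}$ and at $M\setminus\{n\}$ differ by more than $2\eps$, so one of these two sets lies in $O_j$. By Baire's theorem there is $M\in\bigcap_jO_j$.

The function $\sum_{m\in M}f_m$ is continuous on $K\setminus Z_N$, and this open set contains an open $F_\sigma$-set of full $\lambda$-measure. Extending from the latter set, we obtain $f\in[0,\one]$ with $\applied{\rho_n}{f}=\nu_n(M)$ for all $n$. This $f$ violates the assumption.
\end{proof}

The third lemma produces the map that will connect our operator with $C[0,1]$.

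\begin{lemma}
\label{lem:coding}
Let $(\rho_{j,k})_{j,k\in\N}$ be pairwise singular probability measures on $K$. Then there is a continuous map $c\colon K\to[0,1]$ with the following property: for every dense open set $U\subseteq[0,1]$ and every $j$ there is $k$ with $\rho_{j,k}(c^{-1}(U))>1/2$.
\end{lemma}

\begin{proof}
Put $\lambda\coloneqq\sum_{j,k}2^{-j-k}\rho_{j,k}$ and choose pairwise disjoint compact sets $L_{j,k}$ with $\rho_{j,k}(L_{j,k})>3/4$. We shall shrink these sets and, for each $j$, pass to subsequences in $k$, always preserving $\rho_{j,k}(L_{j,k})>1/2$.

\emph{Step 1: separating the sets.} Fix $j$ and let $\rho$ be a weak$^*$ cluster point of $(\rho_{j,k})_k$. We choose indices $k_1<k_2<\dots$ and open sets $V_n\supseteq L_{j,k_n}$ such that
\[ \rho(\overline{V_n})<2^{-n-2},\qquad\rho_{j,k_n}(Y_n)<1/4,\quad\text{where }Y_n\coloneqq\bigcup_{m<n}\overline{V_m}. \]
This is possible: the closed set $Y_n$ satisfies $\rho(Y_n)<1/4$, so $\rho_{j,k}(Y_n)<1/4$ for infinitely many $k$, and moreover $\rho(L_{j,k})\to0$ as $k\to\infty$. Shrink $L_{j,k_n}$ to a compact subset of $V_n\setminus Y_n$ and choose an open $F_\sigma$-neighbourhood $D_n\subseteq V_n\setminus Y_n$ of it. The sets $D_n$ are disjoint. By Lemma~\ref{lem:boundary}, after passing to a further subsequence and relabelling, the family $(L_{j,k})_k$ is locally finite outside a closed $\lambda$-null set $Z_j$.

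Having done this for each $j$, shrink all $L_{j,k}$ so that they avoid $\bigcup_iZ_i$. Then, for every $j$, each member of the countable family
\begin{equation}
\label{eq:family}
\{L_{i,k}: i\le j,\ k\in\N\}
\end{equation}
is disjoint from the closure of the union of the other members. Hence the members have pairwise disjoint open $F_\sigma$-neighbourhoods. To obtain them, enumerate the family and choose each neighbourhood so that its closure avoids the closures of the earlier neighbourhoods and the closure of the union of the later members. By Tietze's theorem and the $F$-space property, any uniformly bounded family of continuous functions on the members of \eqref{eq:family} now has a common continuous extension to $K$ with the same bound. This remains true if the sets are shrunk further.

\emph{Step 2: constructing $c$.} It suffices to find a map with the stated property for $[-1,1]$ in place of $[0,1]$. Let $(r_k)$ be dense in $[0,1]$ and put $c_0\coloneqq0$. Given $c_{j-1}\in C(K)$, use Lusin's theorem to shrink each $L_{j,k}$, $k\in\N$, so that $\lfloor2^jc_{j-1}\rfloor$ is continuous on it. By Step~1 there is $e_j\in C(K)$ with $\norm{e_j}_\infty\le2^{-j}$ that vanishes on all $L_{i,k}$ with $i<j$ and satisfies
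\[ e_j=2^{-j}\big(\lfloor2^jc_{j-1}\rfloor+r_k\big)-c_{j-1}\quad\text{on }L_{j,k}\qquad(k\in\N). \]
Put $c_j\coloneqq c_{j-1}+e_j$. The uniform limit $c\colon K\to[-1,1]$ of $(c_j)$ agrees with $c_j$ on $L_{j,k}$, so $c(L_{j,k})\subseteq2^{-j}(\Z+r_k)$.

Let $U\subseteq[-1,1]$ be open and dense and fix $j$. The numbers $r\in[0,1]$ for which $2^{-j}(\Z+r)$ meets $[-1,1]\setminus U$ form a finite union of closed nowhere dense sets. Some $r_k$ lies outside this union, and then $L_{j,k}\subseteq c^{-1}(U)$.
\end{proof}

We can now prove that the range condition is sufficient in three situations. The Banach lattices in (a) below were studied by Lotz and Rosenthal \cite{lr}.

\begin{theorem}
\label{thm:sufficiency}
Assume that one of the following holds:
\begin{enumerate}[\upshape (a)]
\item The order intervals of $E$ are weakly precompact.
\item $F$ is $(\omega,2)$-distributive.
\item $E$ has the countable interpolation property and every positive order continuous operator $C[0,1]\to F$ is zero.
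\end{enumerate}
Then every $T\in\regOps(E,F)$ that satisfies the range condition is a kernel operator.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:range-condition}(b) we may pass to $\abs T$ and assume $T\ge0$. Suppose that the singular part $P$ of $T$ is non-zero. Choose $x>0$ with $Px>0$ and put $u\coloneqq Tx$. The representing measures $\mu_s$ of $T$ are probability measures, and those of $P$ satisfy $0\le\pi_s\le\mu_s$. Fix $\delta>0$ and a non-empty clopen set $B\subseteq S$ on which $Px\ge3\delta$.

Let $H$ be a base for $T[0,x]$. Replacing each $h$ by $h^+\wedge u$, we may assume $H\subseteq[0,u]$. Let $\cA$ be the countable family of all finite intersections of the clopen sets $\overline{\{h>r\}}$ with $h\in H$ and $r\in\Q$. It has the following property.

\smallskip
\noindent$(*)$ \emph{For all $y\in[0,x]$, $\eps>0$ and non-empty open $O\subseteq S$ there is $A\in\cA$ that meets $O$ and on which $Ty$ has oscillation at most $\eps$.}
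\smallskip

To see this, shrink $O$ so that $r<Ty<r'$ on $O$ for rational numbers with $r'-r\le\eps$. Shrinking $O$ twice more, we find $h,h'\in H$ with $h\le Ty$ and $h'\le T(x-y)=\one-Ty$ such that $h>r$ and $h'>1-r'$ on $O$. Then $A\coloneqq\overline{\{h>r\}}\cap\overline{\{h'>1-r'\}}$ contains $O$, and $r\le Ty\le r'$ on $A$.

We now derive a contradiction in each of the three cases.

(a) We start with the category argument from \cite[proof of Thm~3.5]{gg}. The sets $C_h\coloneqq\{y\in[0,x]:Ty\ge h\}$ are closed in $[0,x]$, which is complete for the norm of $E$. Let $H_0$ consist of those $h\in H$ for which $C_h$ has non-empty interior in $[0,x]$. The points $y$ that lie in the boundary of no $C_h$ are dense in $[0,x]$ and satisfy $Ty\le\sup H_0$. By continuity, $\sup H_0=Tx=\one$. So there are $h\in H_0$ and a non-empty clopen set $B'\subseteq B$ with $h>1-\delta$ on $B'$.

Let $C_h$ contain the closed ball in $[0,x]$ with centre $y_0$ and radius $\eta>0$. If $z\in[0,x]$ and $\norm z\le\eta$, then $y_0\wedge(x-z)$ lies in this ball, since $0\le y_0-y_0\wedge(x-z)\le z$. Hence $T(x-z)\ge h$, and so $Tz<\delta$ on $B'$.

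Take $(y_n)$ from Lemma~\ref{lem:singular}(b), applied to $B'$. Let $(y_{n_k})$ be a weak Cauchy subsequence and let $s\in B'$ belong to $N=\{n_2,n_4,\dots\}$. The vectors $d_k\coloneqq y_{n_{2k}}-y_{n_{2k+1}}$ converge weakly to $0$ and satisfy $(Pd_k)(s)>\delta$. By Mazur's theorem some convex combination $d$ of them has norm at most $\eta$. As $d^+\in[0,x]$, we obtain $\delta<(Pd)(s)\le(Td^+)(s)<\delta$.

(b) There is a non-empty clopen set $B'\subseteq B$ that is contained in or disjoint from each $A\in\cA$. By $(*)$, every $Ty$ with $y\in[0,x]$ is constant on $B'$. So all $\mu_s$ with $s\in B'$ equal one measure $\lambda$. Then $0<\pi_s\le\lambda$ for all $s\in B'$, contrary to Lemma~\ref{lem:singular}(a).

(c) The space $E_x=C(K)$ has the countable interpolation property. Let $A_1,A_2,\dots$ list the members of $\cA$ that meet $B$, possibly with repetitions. By Lemma~\ref{lem:singular}(a) there are points $s_{j,k}\in A_j\cap B$ such that the measures $\pi_{s_{j,k}}$ are pairwise singular. They have mass at least $3\delta$. Apply Lemma~\ref{lem:coding} to their normalizations to obtain $c\colon K\to[0,1]$.

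Let $U\subseteq[0,1]$ be open and dense and put $W\coloneqq c^{-1}(U)$. Since $\mu_s\ge\pi_s$,
\begin{equation}
\label{eq:large}
\text{each $A\in\cA$ that meets $B$ contains a point $s$ with }\mu_s(W)>\delta.
\end{equation}
We claim that
\begin{equation}
\label{eq:claim}
v\coloneqq\sup\{Tf:f\in[0,x],\ \supp f\subseteq W\}\ge\delta\one_B.
\end{equation}
If not, there are $\eps>0$ and a non-empty clopen set $B'\subseteq B$ with $v\le\delta-4\eps$ on $B'$. By $(*)$, Lemma~\ref{lem:tight} applies to the sets $\{\mu_s:s\in A\}$, where $A\in\cA$ meets $B'$. So there are such a set $A$ and a compact set $L\subseteq W$ with $\mu_s(W\setminus L)\le3\eps$ for all $s\in A$. Choose $f\in[0,x]$ with $f=1$ on $L$ and $\supp f\subseteq W$. By $(*)$ there is $A'\in\cA$ that meets $A\cap B'$ and on which $Tf$ has oscillation at most $\eps$. Since $Tf\le v$, it follows that $Tf\le\delta-3\eps$ on $A'$. Therefore
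\[ \mu_s(W)\le(Tf)(s)+3\eps\le\delta\qquad\text{for all }s\in A\cap A'. \]
But $A\cap A'\in\cA$ meets $B$, so this contradicts \eqref{eq:large}. Thus \eqref{eq:claim} holds.

Define $R\colon C[0,1]\to F$ by $Rg\coloneqq T(g\circ c)$. By \cite[Thm~1.59]{ab}, the order continuous component $R_0$ of this positive operator satisfies
\[ R_0\one=\inf\big\{\sup\nolimits_\alpha Rg_\alpha: 0\le g_\alpha\uparrow\one\text{ in }C[0,1]\big\}. \]
For each such net, $U\coloneqq\bigcup_\alpha\{g_\alpha>1/2\}$ is open and dense. By compactness, each $f\in[0,x]$ with support in $c^{-1}(U)$ satisfies $f\le2g_\alpha\circ c$ for some $\alpha$. So \eqref{eq:claim} gives $\sup_\alpha Rg_\alpha\ge\frac\delta2\one_B$. Hence $R_0\one\ge\frac\delta2\one_B>0$, contrary to the assumption on $F$.
\end{proof}

The next theorem shows that these assumptions are sharp.

\begin{theorem}
\label{thm:counterexamples}
Suppose that some order interval of $E$ is not weakly precompact, and that one of the following holds:
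\begin{enumerate}[\upshape (a)]
\item There is a non-zero positive order continuous operator $C[0,1]\to F$.
\item The order intervals of $E$ are separable and $F$ is not $(\omega,2)$-distributive.
\end{enumerate}
Then some positive operator $E\to F$ satisfies the range condition without being a kernel operator.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:range-condition}(b) it suffices to find a regular example. By Rosenthal's $\ell^1$-theorem \cite{rosenthal74}, some interval $[0,x]$ contains a sequence $(y_n)$ that is equivalent to the unit vector basis of $\ell^1$. Let $G$ be an order complete vector lattice and let $(z_n)$ be a sequence in an interval $[0,e]\subseteq G$. The linear map $V\colon y_n\mapsto z_n$ satisfies $Vy\le C\norm ye$ on the span of the $y_n$, for some constant $C$. By the Hahn--Banach--Kantorovich theorem \cite[Thm~1.25]{ab} it extends to an operator
\begin{equation}
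\label{eq:V}
V\colon E\to G\quad\text{with}\quad Vy_n=z_n\quad\text{and}\quad\abs{Vy}\le C\norm ye\ \text{ for all }y\in E.
\end{equation}
This operator is order bounded, hence regular.

(a) Let $R\colon C[0,1]\to F$ be non-zero, positive and order continuous. We first show that $R$ is not a kernel operator. Put $u\coloneqq R\one$ and $R_\lambda\coloneqq R\wedge(\lambda\otimes u)$ for a positive measure $\lambda$. For each $\eps>0$ there is a dense open set $U\subseteq[0,1]$ with $\lambda(U)<\eps$. The continuous functions $0\le g\le\one_U$ increase to $\one$ in $C[0,1]$ and $R_\lambda$ is order continuous, so $R_\lambda\one\le\eps u$. Thus $R_\lambda=0$ for all $\lambda$, and $R$ is not a kernel operator by Lemma~\ref{lem:approx}.

Let $G$ be the order completion of $C[0,1]$. The operator $R$ has a positive order continuous extension $\hat R\colon G\to F$ \cite[Thm~1.65]{ab}, and
\[ \hat Rz=\sup\{Rg:g\in C[0,1],\ g\le z\}\qquad(z\in G). \]
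The range of $R$ has a countable base by Lemma~\ref{lem:range-condition}(a), and by this formula the same set is a base for the range of $\hat R$.

Let $(z_n)$ be norm dense in the order interval $[0,\one]$ of $C[0,1]$, and take $V$ from \eqref{eq:V}. Then $T\coloneqq\hat RV$ is regular and satisfies the range condition. If it were a kernel operator, then $\{Rz_n:n\in\N\}\subseteq T[0,x]$ would be thin by Proposition~\ref{prop:thin}. So would be its closure in $F_u$, which contains $R[0,\one]$. By the same proposition $R$ would be a kernel operator, a contradiction.

(b) Let $Q,Q_1,Q_2,\dots$ witness the failure of $(\omega,2)$-distributivity, and choose $0<u\in QF$. The indicator functions $Q_nu\in C(S)$ are the coordinates of a continuous map $\theta\colon S\to\Delta\coloneqq\{0,1\}^\N$ whose fibres are nowhere dense. Define $R\colon C(\Delta)\to F$ by $Rg\coloneqq g\circ\theta$. For each positive measure $\lambda$ on $\Delta$ and each $s\in S$,
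\[ \big((R\wedge(\lambda\otimes u))\one\big)(s)\le\inf_{g\in[0,\one]}\big(g(\theta(s))+\applied{\lambda}{\one-g}\big)\le\lambda(\{\theta(s)\}). \]
The right hand side vanishes outside countably many fibres, hence on a dense set. So $R\wedge(\lambda\otimes u)=0$, and $R$ is not a kernel operator by Lemma~\ref{lem:approx}.

Let $(g_n)$ be dense in $[0,\one]\subseteq C(\Delta)$ and apply \eqref{eq:V} with $G=F$, $e=u$ and $z_n=Rg_n$. As in (a), $V$ is not a kernel operator. But $V\colon E\to F_u$ is continuous and thus maps order intervals to separable sets. By Lemma~\ref{lem:range-condition}(a) it satisfies the range condition.
\end{proof}

Together, the last three theorems give the classification announced in the introduction.

\begin{theorem}
\label{thm:main}
If $E$ is countably order complete, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item A regular operator $E\to F$ is a kernel operator if and only if it satisfies the range condition.
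\item The same equivalence holds for positive operators.
\item At least one of the following holds:
\begin{enumerate}[\upshape (1)]
\item The order intervals of $E$ are separable.
\item $F$ has the countable sup property and $E$ has order continuous norm.
\item $F$ has the countable sup property and every positive order continuous operator $C[0,1]\to F$ is zero.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
As recalled in Section~\ref{sec:notation}, the order intervals of $E$ are weakly precompact if and only if its norm is order continuous, and this is the case if they are separable.

(iii) $\Rightarrow$ (i): Apply Theorem~\ref{thm:necessity}, together with Theorem~\ref{thm:sufficiency}(a) in cases (1) and (2), and with Theorem~\ref{thm:sufficiency}(c) in case (3).

(i) $\Rightarrow$ (ii): This is trivial.

(ii) $\Rightarrow$ (iii): If (1) fails, then $F$ has the countable sup property by Theorem~\ref{thm:necessity}. If (2) fails as well, then some order interval of $E$ is not weakly precompact, and Theorem~\ref{thm:counterexamples}(a) yields (3).
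\end{proof}

For an arbitrary Banach lattice $E$, call the pair $(E,F)$ \emph{good} if every regular operator $E\to F$ that satisfies the range condition is a kernel operator.

\begin{corollary}
\label{cor:marginals}
\begin{enumerate}[\upshape (a)]
\item The pair $(E,F)$ is good for all order complete $F$ if and only if the order intervals of $E$ are weakly precompact.
\item The pair $(E,F)$ is good for all $E$ if and only if $F$ is $(\omega,2)$-distributive.
\item If $E$ has the countable interpolation property or separable order intervals, then $(E,F)$ is good if and only if one of the three conditions in Theorem~\ref{thm:sufficiency} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the condition is sufficient by Theorem~\ref{thm:sufficiency} and necessary by Theorem~\ref{thm:counterexamples}. For (a), take for $F$ the order completion of $C[0,1]$, into which $C[0,1]$ embeds order continuously. For (b), take $E=C[0,1]$.
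\end{proof}

We do not decide goodness for all pairs. What remains are the pairs in which $E$ lacks the countable interpolation property and has an order interval that is neither separable nor weakly precompact, while $F$ is not $(\omega,2)$-distributive and admits no non-zero positive order continuous operator from $C[0,1]$.

No criterion of the form ``$E$ has one property or $F$ has another'' can describe all good pairs. Indeed, let $G$ be the order completion of $C[0,1]$. Neither $(\ell^\infty,G)$ nor $(C[0,1],L^1[0,1])$ is good, so $\ell^\infty$ would lack the first property and $L^1[0,1]$ the second. Yet $(\ell^\infty,L^1[0,1])$ is good.

\section{Integral Operators on $L^p$-spaces}

Let $(\Omega_1,\Sigma_1,\mu_1)$ and $(\Omega_2,\Sigma_2,\mu_2)$ be $\sigma$-finite, let $p,q\in[1,\infty]$, put $E\coloneqq L^p(\mu_1)$, and let $T\colon E\to L^q(\mu_2)$ be bounded and linear. We call $T$ an \emph{integral operator} if there is a $\Sigma_1\otimes\Sigma_2$-measurable function $k\colon\Omega_1\times\Omega_2\to\R$ such that, for each $f\in E$ and almost all $y$, the function $k(\argument,y)f$ is integrable and
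\[ (Tf)(y)=\int_{\Omega_1}k(x,y)f(x)\dx\mu_1(x). \]
A topology on $\Omega_2$ is \emph{admissible} if it is second countable and contained in $\Sigma_2$. Lower semi-continuous functions take values in $(-\infty,\infty]$.

A map from $\Omega_2$ to a Banach space is \emph{strongly measurable} if it is Borel measurable with separable range. Its initial topology is then admissible. Up to null sets, the formula $\kappa(y)=k(\argument,y)$ identifies the strongly measurable maps into $L^1$ with the product measurable functions whose sections are integrable \cite[Sec~III.11]{ds}. We also use that a positive kernel operator $L^1\to L^\infty$ over $\sigma$-finite measure spaces is an integral operator with a non-negative kernel \cite[Prop~IV.9.8]{schaefer}.

The first lemma shows that lower semi-continuity forces a one-sided estimate, which will take the place of positivity.

\begin{lemma}
\label{lem:lower-bound}
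Suppose that, for some admissible topology, $Tf$ has a lower semi-continuous representative for every $f\in E_+$. Then there is a measurable function $w\colon\Omega_2\to[0,\infty)$ such that $Tf\ge-\norm f_p\,w$ for all $f\in E_+$.
\end{lemma}

\begin{proof}
Let $(B_n)$ be a countable basis of the topology. The sets
\[ C_{n,m}\coloneqq\{f\in E_+:Tf\ge-m\text{ almost everywhere on }B_n\} \]
are closed in $E_+$. By Baire's theorem some $f_0\in E_+$ lies in none of their relative boundaries. If $f_0\in C_{n,m}$, there is thus $\eta>0$ such that $f_0+f\in C_{n,m}$ whenever $f\ge0$ and $\norm f_p\le\eta$. By homogeneity,
\[ Tf\ge-\eta^{-1}\big(m+\abs{Tf_0}\big)\norm f_p\quad\text{almost everywhere on }B_n \]
for each $f\in E_+$. A lower semi-continuous function is locally bounded below, so the sets $B_n$ for which $f_0\in C_{n,m}$ for some $m$ cover $\Omega_2$. Piecing these countably many estimates together gives $w$.
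\end{proof}

\begin{proposition}
\label{prop:infty}
Let $p=\infty$ and let the assumption of Lemma~\ref{lem:lower-bound} hold. Then there is a strongly measurable map $\kappa\colon\Omega_2\to E'$ with $Tf=\applied{\kappa(\argument)}{f}$ for all $f\in E$. If, in addition,
\begin{equation}
\label{eq:continuity}
Tf_n\to0\text{ locally in measure whenever }f_n\downarrow0\text{ in }E,
\end{equation}
then $T$ is an integral operator.
\end{proposition}

\begin{proof}
With $w$ from Lemma~\ref{lem:lower-bound}, put $v\coloneqq1+w+\abs{T\one}$ and $F\coloneqq vL^\infty(\mu_2)$. With the gauge norm of $v$, this space is lattice isometric to $L^\infty(\mu_2)$. For $f\in[0,\one]$ we have
\[ -v\le Tf=T\one-T(\one-f)\le v, \]
so $T\colon E\to F$ is regular. If $(B_n)$ is a countable basis of the topology, then lower semi-continuity shows that the functions
\[ r\one_{B_n}-v\one_{\Omega_2\setminus B_n}\qquad(r\in\Q,\ n\in\N) \]
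form a base for $T[0,\one]$. As $F$ has a strictly positive order continuous functional, $T\colon E\to F$ is a kernel operator by Theorem~\ref{thm:sufficiency}(c).

It suffices to represent $T^+$ and $T^-$ separately; we treat $T^+$. Write $E=C(K)$. By Lemma~\ref{lem:approx} and the countable sup property, there are $0=\phi_0\le\phi_1\le\cdots$ in $E'=M(K)$ such that the operators $T_n\coloneqq T^+\wedge(\phi_n\otimes v)$ increase to $T^+$. Since $0\le T_n-T_{n-1}\le\phi_n\otimes v$, this difference extends to a positive kernel operator $L^1(K,\phi_n)\to F$. It is therefore represented by a strongly measurable map
\[ \kappa_n\colon\Omega_2\to L^1(K,\phi_n)_+\subseteq E'_+. \]
Almost everywhere we have $\sum_n\norm{\kappa_n(y)}=\sum_n\applied{\kappa_n(y)}{\one}=(T^+\one)(y)<\infty$. Hence $\sum_n\kappa_n$, set equal to zero on a null set, is strongly measurable and represents $T^+$.

Now assume \eqref{eq:continuity}. Let $B\in\Sigma_2$ be a set of finite measure on which $\kappa$ is bounded, and consider the Bochner integral $\psi_B\coloneqq\int_B\kappa\dx\mu_2$. If $f_n\downarrow0$, then $\applied{\psi_B}{f_n}=\int_BTf_n\dx\mu_2\to0$ by bounded convergence. So $\psi_B$ lies in the closed subspace $L^1(\mu_1)$ of $E'$, by the Radon--Nikodym theorem. Thus the composition of $\kappa$ with the quotient map onto $E'/L^1(\mu_1)$ has integral zero over each such $B$, and so it vanishes almost everywhere. Hence $\kappa$ takes its values in $L^1(\mu_1)$ almost everywhere and is given by a kernel.
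\end{proof}

Applying the endpoint case to each principal ideal, we obtain a description of all integral operators. Note that \eqref{eq:continuity} holds automatically if $p<\infty$.

\begin{theorem}
\label{thm:all-integral}
The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $T$ is an integral operator.
\item $T$ satisfies \eqref{eq:continuity}, and for each $g\in E_+$ there is an admissible topology for which all $Tf$ with $f\in[0,g]$ have continuous representatives.
\item Assertion {\upshape(ii)} holds with lower semi-continuous representatives.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Dominated convergence gives \eqref{eq:continuity}. Given $g$, take the initial topology of the strongly measurable map $y\mapsto k(\argument,y)g\in L^1(\mu_1)$, which we set equal to zero on the null set where it is undefined.

(ii) $\Rightarrow$ (iii): This is trivial.

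(iii) $\Rightarrow$ (i): Let $g\in E$ be strictly positive almost everywhere. Proposition~\ref{prop:infty} applies to the operator $f\mapsto T(gf)$ on $L^\infty(\mu_1)$. So $T$ is given on the ideal $E_g$ by a kernel $k_g$. For two such functions $g$ and $g'$, both kernels represent $T$ on $E_{g\wedge g'}$, so $k_g=k_{g'}$ almost everywhere by the uniqueness of integral kernels. Since each $f\in E$ lies in some $E_g$, any one of these kernels represents $T$ on all of $E$.
\end{proof}

Finally, we determine when a single topology works for the whole positive cone.

\begin{theorem}
\label{thm:lp}
Let $1/p+1/p'=1$. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item If $p<\infty$: $T$ is an integral operator with $k^-(\argument,y)\in L^{p'}(\mu_1)$ for almost all $y$.

\noindent If $p=\infty$: there is a strongly measurable map $\kappa\colon\Omega_2\to E'$ with $Tf=\applied{\kappa(\argument)}{f}$ for all $f\in E$.
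\item There is an admissible topology for which all $Tf$ with $f\in E_+$ have lower semi-continuous representatives.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p=\infty$. Then (ii) implies (i) by Proposition~\ref{prop:infty}. Conversely, all functions $\applied{\kappa(\argument)}{f}$ are continuous for the initial topology of $\kappa$.

Let $p<\infty$. By Theorem~\ref{thm:all-integral}, $T$ has a kernel $k$ under either assumption. Fix a strictly positive function $g\in E$. There is a countable algebra $\cR\subseteq\Sigma_1$ such that, for $\Sigma_0\coloneqq\sigma(\cR)$, the function $g$ is $\Sigma_0$-measurable and $k$ is $\Sigma_0\otimes\Sigma_2$-measurable. Then $\mu_1$ is $\sigma$-finite on $\Sigma_0$ and $L^p(\Sigma_0)$ is separable. Let $D$ be a countable dense subset of the positive part of its unit ball. The function
\begin{equation}
\label{eq:norm}
a(y)\coloneqq\norm{k^-(\argument,y)}_{p'}=\sup_{f\in D}\int k^-(\argument,y)f\dx\mu_1\in[0,\infty]
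\end{equation}
is measurable.

(ii) $\Rightarrow$ (i): Take $w$ from Lemma~\ref{lem:lower-bound}. For almost all $y$, the functions $k(\argument,y)f$ with $f\in D$ are integrable and
\[ \int_Ck(\argument,y)f\dx\mu_1\ge-w(y)\qquad\text{for all }f\in D\text{ and }C\in\cR. \]
By the monotone class theorem this extends to all $C\in\Sigma_0$. Taking $C=\{k(\argument,y)<0\}$ and using \eqref{eq:norm}, we obtain $a(y)\le w(y)<\infty$.

(i) $\Rightarrow$ (ii): After setting $k(\argument,y)=0$ for $y$ in a null set, we have $a(y)<\infty$ and $k(\argument,y)g\in L^1(\mu_1)$ for all $y$. The initial topology of the strongly measurable map
\[ \Omega_2\to L^1(\mu_1)\times\R,\qquad y\mapsto\big(k(\argument,y)g,\,a(y)\big) \]
is admissible. Let $f\in E_+$. For this topology the functions
\[ h_m^\pm(y)\coloneqq\int k^\pm(\argument,y)\,(f\wedge mg)\dx\mu_1\qquad(m\in\N) \]
are continuous, and they increase to $h^\pm(y)\coloneqq\int k^\pm(\argument,y)f\dx\mu_1$. Hence $h^+$ is lower semi-continuous. Moreover,
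\[ 0\le h^--h_m^-\le\norm{f-f\wedge mg}_p\,a, \]
and $a$ is continuous. So $h_m^-\to h^-$ locally uniformly, and $h^-$ is finite and continuous. Thus $h^+-h^-$ is a lower semi-continuous representative of $Tf$.
\end{proof}

For $p=2$, the condition in (i) says that $k^-$ is a Carleman kernel in the sense of \cite{hs}. It cannot be omitted: the kernel $k(x,y)=-\abs{x-y}^{-1/2}$ defines a bounded integral operator on $L^2[0,1]$ for which (i), and hence (ii), fails. For $p=\infty$, a Banach limit $\ell^\infty\to\R$ shows that $\kappa$ need not take its values in $L^1(\mu_1)$.

\end{document}
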